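\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{corand}[defi]{Corollary and Definition}
\theoremstyle{definition}
\newtheorem{rem}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Platonic Guichard nets]{Platonic Guichard nets and the umbilics of conformally flat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\textbf{Abstract.} A conformally flat hypersurface in the 4-sphere carries a Guichard net wherever its principal curvatures are distinct. We determine how this net degenerates at the remaining points. On a connected real analytic hypersurface with at least one generic point, they form a locally finite graph whose edges are curvature lines and whose vertices are the umbilics. There are exactly three kinds of umbilics: tetrahedral, octahedral and icosahedral. The local types of the net correspond bijectively to the finite reflection groups of rank three. The same holds for smooth hypersurfaces without umbilics of infinite order.
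\end{minipage}
\end{center}

\section{Introduction}
\noindent By the classical theorem of Cartan and Schouten, a hypersurface of dimension at least four in a space form is conformally flat precisely when it is \emph{quasi-umbilical}: at each point all principal curvatures but at most one coincide. In dimension three Cartan \cite{cartan} found a second class, the \emph{generic} conformally flat hypersurfaces, which have three distinct principal curvatures. Hertrich-Jeromin \cite{hj94} showed that these correspond to Guichard nets.

The two classes have since been studied separately. For the first we refer to \cite{cdm,pinkall}. The second has a rich local theory \cite{bc,bhs,dt,hjbook,hs07,hs13}, which includes a duality for the hypersurfaces \cite{hsuy,suyama} and Szewieczek's duality for Guichard nets \cite{sze}. Recently Lai and Zhu \cite{lz} proved that a closed conformally flat hypersurface in $\R^4$ has no generic points. Their cutoff argument is arranged so as to need no information about the boundary of the generic set.

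\medskip

This boundary is missing from the local classification. It can be non-empty, as the cylinder over a surface of constant positive curvature with an isolated umbilic shows. However, we know of no description of it, and of no example in which generic points accumulate at an umbilic of the hypersurface.

In this paper we give the description. Suppose that a connected, real analytic, conformally flat hypersurface has a generic point. We prove that its non-generic points form isolated curvature lines, which may meet at isolated umbilics. Near an umbilic the hypersurface is M\"obius equivalent to the graph of a function whose Taylor series begins with one of the polynomials
\begin{equation}\label{platonic}
\begin{aligned}
\Pi_3&=xyz,\\
\Pi_4&=(x+y+z)(x+y-z)(x-y+z)(x-y-z),\\
\Pi_6&=z\prod_{m=0}^4\Big(z+2x\cos\frac{2\pi m}{5}+2y\sin\frac{2\pi m}{5}\Big).
\end{aligned}
\end{equation}
Their linear factors are given by the diagonals of the octahedron, the cube and the icosahedron. All three cases occur, each on a conformal immersion of the whole of $\R^3$ into $S^4$. Near any point, the Guichard net consists of coordinate octants that fit together like the chambers of a finite reflection group of rank three, and every such group appears (Theorem~\ref{main}).

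Analyticity is only used to exclude umbilics at which the trace-free second fundamental form vanishes to infinite order. We prove the theorem for all smooth hypersurfaces without such points. Whether they can lie in the closure of the generic set is left open.

\medskip

Our starting point is that the associated and dual systems of \cite{sze} are gradients of two functions $u$ and $v$ which stay smooth where the net degenerates. In Section~\ref{prelim} we use this to describe every conformally flat hypersurface by a homogeneous quadratic differential equation for $u$. Points with exactly two principal curvatures are treated in Section~\ref{edges} by a holomorphic quadratic differential, in the manner of Hopf \cite{hopf}.

In Section~\ref{homog} we find all homogeneous polynomial solutions. The main step is to show that such a solution, unless it is quasi-umbilical, must have the symmetries of a Platonic solid. The symmetries arise as the monodromy of a Fuchsian system built from the net, its associated system and its dual. This device is taken from Dubrovin's theory of Frobenius manifolds \cite{dubrovin,dm}.

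The classification is completed in Section~\ref{umb}. In Section~\ref{closed} we deduce a theorem of Cartan--Schouten type for closed hypersurfaces in an arbitrary conformally flat 4-manifold.

\section{Preliminaries}\label{prelim}
\noindent Hypersurfaces are smooth, immersed and three-dimensional. A point is called \emph{generic}, \emph{partially umbilic} or \emph{umbilic} if the number of distinct principal curvatures is three, two or one. An umbilic has \emph{finite order} if some derivative of the trace-free second fundamental form is non-zero there. These notions are conformally invariant, so that for local questions any conformally flat ambient space may be replaced by $S^4$ or $\R^4$.

\medskip

\noindent\textit{Agreement.} Points of $\R^3$ are written $P=(x,y,z)$, and $\rho^2=x^2+y^2$. The triple $(i,j,k)$ is a permutation of $(1,2,3)$. A symmetric matrix $A$ has trace-free part $A^\circ$, cofactor matrix $\cof A$, eigenvalues $\lambda_1\le\lambda_2\le\lambda_3$ and orthonormal eigenvectors $e_i$. We put $\theta_i=(e_i,dP)$.

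\subsection{The potential of a conformally flat hypersurface}
The matrix
\[
S(A):=\tfrac12\tr(\cof A)\,\id-\cof A
\]
commutes with $A$. Its eigenvalues $\sigma_i=\frac12(\lambda_i\lambda_j+\lambda_i\lambda_k-\lambda_j\lambda_k)$ satisfy
\begin{equation}\label{sigma}
\sigma_i+\sigma_j=\lambda_i\lambda_j,\qquad \lambda_i^2-2\sigma_i=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k).
\end{equation}

\begin{defi}
A smooth function $u$ on an open subset of $\R^3$, with Hessian $A=D^2u$, is a \emph{potential} if $S=S(A)$ satisfies
\begin{equation}\label{pde}
\partial_aS_{bc}=\partial_bS_{ac}\qquad(a,b,c=1,2,3),
\end{equation}
that is, if locally $S=D^2v$ for some function $v$.
\end{defi}

\noindent Since $S(A+c\,\id)=S(A)+cA+\frac12c^2\id$, we may add to a potential any element of
\[
\Lambda:=\operatorname{span}\{1,x,y,z,|P|^2\}.
\]
The next statement is a reformulation of the well-known flat lift to the light cone (cf.\ \cite{dt,hjbook}). It makes no assumption on the principal curvatures.

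\begin{prop}\label{lift}
Let $\mathcal U\subset\R^3$ be simply connected and let $F:\mathcal U\to S^4$ be an immersion with induced metric $e^{2\varphi}|dP|^2$ and shape operator $L$. Then there is a potential $u$ with $(D^2u)^\circ=e^{\varphi}L^\circ$. Conversely, every potential on $\mathcal U$ arises in this way, and $F$ is real analytic if $u$ is.
\end{prop}

\begin{proof}
The map $\psi=e^{-\varphi}(F,1)$ is an isometric immersion of $(\mathcal U,|dP|^2)$ into the light cone of $\R^{5,1}$, and $\psi$ is itself a parallel normal field. Complete it to a normal frame $(\psi,\nu,\psi^*)$ whose only non-zero products are $\langle\nu,\nu\rangle=1$ and $\langle\psi,\psi^*\rangle=-1$. Then $\nu=-(N,0)+c\psi$ for a unit normal $N$ of $F$ and a function $c$. The second fundamental form of $\psi$ is therefore
\[
\alpha(X,Y)=(X,Y)\psi^*-(AX,Y)\nu+(BX,Y)\psi,
\]
where $A=e^\varphi L+c\,\id$ and $B$ is symmetric. For orthonormal $X,Y$ the Gauss equation reads
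\[
(BX,X)+(BY,Y)=(AX,X)(AY,Y)-(AX,Y)^2,
\]
which means that $B=S(A)$. Thus all shape operators commute and the normal bundle is flat. If we take the frame to be parallel, the Codazzi equations say that $A$ and $S(A)$ are Hessians.

Conversely, for a potential $u$ the form $\alpha$ with $A=D^2u$, $B=S(A)$ and a parallel frame satisfies the equations of Gauss, Codazzi and Ricci. The resulting isometric immersion into $\R^{5,1}$ has the same differential as its null normal field $\psi$. Hence $\psi=\pm e^{-\varphi}(F,1)$ with $F$ as required.
\end{proof}

Accordingly, we speak of generic points and umbilics of a potential. We call it \emph{quasi-umbilical} if it has no generic points.

\begin{lem}\label{channel}
\emph{(i)} Suppose that $D^2u=\lambda\,\id+b\,\theta\otimes\theta$, where $\theta=(e,dP)$ for a smooth unit vector field $e$. Then $d\lambda\wedge\theta=0$ and $d(b\theta)=0$.

\emph{(ii)} If $D^2u=\lambda(t)\,\id+b\,dt\otimes dt$ for smooth functions $t$ and $b$, then $u$ is a potential.
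\end{lem}

\begin{proof}
(i) For $X,Y,Z\perp e$ we have $D^3u(X,Y,Z)=d\lambda(X)\,(Y,Z)$. This is symmetric, so $d\lambda(X)=0$. The $e$-component of $d(A\,dP)=0$ is $d\lambda\wedge\theta+d(b\theta)=0$.

(ii) Here $S=\lambda A-\frac12\lambda^2\id$, and so $d(S\,dP)=d\lambda\wedge(A-\lambda\,\id)\,dP=0$.
\end{proof}

\subsection{Guichard nets and their duals}
On the generic set of a potential consider the forms
\[
\omega_i:=\sqrt{|(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)|}\;\theta_i ,
\]
which are defined up to sign. By Proposition~\ref{lift} they are the conformal fundamental forms of the hypersurface. They are therefore conformally invariant, and they are closed by Cartan's criterion for conformal flatness (\cite{cartan,hj94}; a short proof is given in \cite[Lemma 2.2]{lz}). We call their local primitives $\xi_i$ \emph{Guichard coordinates}, and we call the flat metric
\[
g_0:=\omega_1^2+\omega_2^2+\omega_3^2
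\]
the \emph{canonical metric}.

The map $f:\xi\mapsto P$ is a triply orthogonal system whose Lam\'e coefficients satisfy $H_1^2+H_3^2=H_2^2$, that is, a Guichard net. The maps $\nabla u\circ f$ and $-2\nabla v\circ f$ are Combescure transforms of $f$ with factors $\lambda_i$ and $-2\sigma_i$. By \eqref{sigma} they are, up to sign and numbering, an associated system and the corresponding dual system of \cite[\S4]{sze}.

\medskip

The finite reflection groups of rank three are $A_1\times I_2(p)$ for $p\geq2$, and the symmetry groups $A_3$, $B_3$, $H_3$ of the tetrahedron, the octahedron and the icosahedron. For such a group $W$, let $X_W$ be the metric space obtained by taking one Euclidean octant $[0,\infty)^3$ for each chamber and gluing the octants along their faces as the chambers are glued. For $W=A_1\times I_2(p)$ this is the product of a line and a cone of angle $p\pi$.

\section{Edges of Guichard nets}\label{edges}
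\noindent Near a partially umbilic point either $\lambda_3$ or $\lambda_1$ is simple. Replacing $u$ by $-u$ if necessary, we assume the former. We choose $e_3$ continuously and let $(e_1,e_2,e_3)$ be positively oriented.

\begin{prop}\label{hopf}
Let $u$ be a potential whose eigenvalue $\lambda_3$ is everywhere simple. Then $\omega_3$ is smooth, closed and nowhere zero. Give its leaves the complex structure defined by the positive form $\lambda_3\id-A$. Then
\[
q:=(\omega_1+i\omega_2)^2,
\]
extended by zero to the non-generic points, is a holomorphic quadratic differential on each leaf. It is invariant under the flow of $Z=e_3/\omega_3(e_3)$, which maps leaves to leaves.
\end{prop}

\begin{proof}
The function $(\lambda_3-\lambda_1)(\lambda_3-\lambda_2)$ is smooth and positive. The form $\omega_3$ is closed on the generic set and, by Lemma~\ref{channel}, on the interior of its complement. Hence it is closed everywhere. The expression
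\[
q=(\lambda_2-\lambda_1)\big(\sqrt{\lambda_3-\lambda_1}\,\theta_1+i\sqrt{\lambda_3-\lambda_2}\,\theta_2\big)^2
\]
shows that $q$ is continuous, is of type $(2,0)$, and vanishes exactly at the non-generic points. Elsewhere it is locally the square of a closed $(1,0)$-form. By Rad\'o's theorem it is holomorphic on the whole leaf.

The flow of $Z$ preserves $\omega_3$, and on the generic set it preserves $\omega_1$ and $\omega_2$. So the pull-back of $q$ is constant along a trajectory as long as this stays in the generic set. By continuity of $q$, the trajectory never leaves that set. Thus $q$ is invariant everywhere.
\end{proof}

\begin{corand}\label{edge}
Near a partially umbilic point, either the potential is quasi-umbilical, or there are smooth coordinates $(\zeta,\xi_3)\in\C\times\R$ and an integer $p\ge3$ such that
\[
\omega_3=d\xi_3,\qquad \omega_1+i\omega_2=\pm\, d\big(\zeta^{p/2}\big).
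\]
In the second case the non-generic points nearby form the curvature line $\zeta=0$, which we call an \emph{edge of order $p$}.
\end{corand}

\begin{proof}
On the leaf through the point, $q$ either vanishes nearby or has a zero of finite order $p-2$. In the latter case we choose a holomorphic coordinate with $q=(d\zeta^{p/2})^2$ and extend it by the flow of $Z$.
\end{proof}

\begin{ex}\label{exedge}
Edges of every order $p\ge3$ occur. For small $\eta\in\C$ the equations
\[
x+iy=\eta+\bar\eta^{\,p-1},\qquad u_x+iu_y=\eta-\bar\eta^{\,p-1}
\]
define an analytic function $u(x,y)$ with $u_{xx}u_{yy}-u_{xy}^2=1$. This is the classical representation of solutions of the Monge--Amp\`ere equation. Since $S=\frac12\diag(1,1,-1)$, the function $u$ is a potential on an open subset of $\R^3$. One eigenvalue is $0$. The other two are close to $1$ and their difference is comparable to $|\eta|^{p-2}$.
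\end{ex}

\section{Homogeneous potentials}\label{homog}
\subsection{Examples}
Let $W_3$, $W_4$, $W_6$ denote the groups $A_3$, $B_3$, $H_3$, placed so that $W_n$ permutes the planes of $\Pi_n=0$. Then $\Pi_n$ is $W_n$-invariant. For $n=6$ this holds because the icosahedral rotation group has no character of order two.

We use the following facts from \cite[Chap.\,3]{humphreys}. The invariants of $W_n$ are generated by three polynomials of degrees $2$, $n$ and $2n-2$; for the first two we may take $|P|^2$ and $\Pi_n$. Their Jacobian is a constant multiple of the product of the equations of the $3n-3$ mirrors, and it divides every skew-invariant polynomial.

\begin{prop}\label{examples}
The polynomials $\Pi_3$, $\Pi_4$ and $\Pi_6$ are potentials. For $n=4,6$, the polynomial $\alpha\Pi_n+\beta|P|^n$ is a potential if and only if $\alpha\beta=0$.
\end{prop}

\begin{proof}
Let $u$ be a homogeneous $W_n$-invariant of degree $n$. Equation \eqref{pde} says that the matrix $C_{ab}=\sum\epsilon_{acd}\,\partial_cS_{db}$ vanishes. This matrix is trace-free and divergence-free. It is also symmetric, because $\operatorname{div}\cof D^2u=0$ gives $\operatorname{div}S=d\tr S$. Its entries have degree $2n-5$.

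For every invariant $t$, the polynomial $(CP,\nabla t)$ is skew-invariant. For the three generators its degrees are $2n-3$, $3n-5$ and $4n-7$. So it vanishes for the first two, and for the third it is the Jacobian times an invariant of degree $n-4$. Hence
\[
CP=\gamma\,|P|^{n-4}\,P\times\nabla\Pi_n
\]
for a constant $\gamma$, and $\gamma=0$ if $n=3$. If $\gamma=0$, then $C$ restricts to a trace-free and divergence-free symmetric tensor on the unit sphere. Such a tensor is the real part of a holomorphic quadratic differential, so it vanishes. Thus $u$ is a potential if and only if $\gamma=0$.

To find $\gamma$ we use
\begin{align*}
\Pi_4&=z^4-2z^2\rho^2+\tfrac12\rho^4+\tfrac12\re(x+iy)^4,\\
\Pi_6&=z^6-5z^4\rho^2+5z^2\rho^4+2z\re(x+iy)^5 .
\end{align*}
Write $u=a(z)+\frac12b(z)\rho^2+\frac18c(z)\rho^4+\dots$, omitting a multiple of $\re(x+iy)^4$ and terms $O(\rho^5)$. On $y=0$, modulo $x^3$, we have $A_{12}=A_{23}=0$ and
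\[
A_{11}+A_{22}=2b+2cx^2,\quad A_{11}A_{22}=b^2+2bcx^2,\quad A_{13}=b'x,\quad A_{33}=a''+\tfrac12b''x^2 .
\]
Moreover $S_{13}=A_{13}A_{22}$ and $2S_{33}=(A_{11}+A_{22})A_{33}-A_{13}^2-A_{11}A_{22}$. It follows that
\[
C_{23}=\partial_zS_{13}-\partial_xS_{33}=2x\big(b'^2-c(a''-b)\big)+O(x^2).
\]
By rotational symmetry $C_{21}$ vanishes on the $z$-axis. So this expression is also the second component of $CP$ at $(x,0,1)$. The second component of $P\times\nabla\Pi_n$ is there $-8x+O(x^2)$ for $n=4$ and $-16x+O(x^2)$ for $n=6$. Finally, for $u=\alpha\Pi_n+\beta|P|^n$ and $z=1$,
\[
b'^2-c(a''-b)=
\begin{cases}
(8\beta-8\alpha)^2-(4\alpha+8\beta)(16\alpha+8\beta)=-288\,\alpha\beta,&n=4,\\
(24\beta-40\alpha)^2-(24\beta+40\alpha)^2=-3840\,\alpha\beta,&n=6.
\end{cases}
\]
Hence $\gamma=0$ if and only if $\alpha\beta=0$.
\end{proof}

For $u=xyz$, for instance, the dual net is given by $v=\frac1{24}(x^4+y^4+z^4)-\frac14(x^2y^2+y^2z^2+z^2x^2)$.

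\medskip

If a potential is homogeneous of degree $n\geq3$, the closed forms $\omega_i$ are homogeneous of degree $n-1$. By Cartan's formula for the Lie derivative, the functions
\begin{equation}\label{euler}
\xi_i=\frac{\omega_i(P)}{n-1}
\end{equation}
are then Guichard coordinates. They allow us to describe the three nets.

\begin{prop}\label{model}
The only umbilic of $\Pi_n$ is the origin. The other non-generic points form the rays that lie on $p\ge3$ mirrors of $W_n$, and such a ray is an edge of order $p$. The map $(|\xi_1|,|\xi_2|,|\xi_3|)$ takes each closed chamber homeomorphically onto $[0,\infty)^3$. Hence $\R^3$ with the canonical metric of $\Pi_n$ is $X_{W_n}$.
\end{prop}

\begin{proof}
Where exactly two planes of $\Pi_n=0$ meet, we have $\lambda_1<0=\lambda_2<\lambda_3$. So generic points exist, and they are dense. On them, by Vandermonde's formula,
\[
J:=\det(P,AP,A^2P)=\pm(n-1)^3\,\xi_1\xi_2\xi_3 .
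\]
Thus $J$ is a non-zero skew-invariant of degree $3n-3$. Its order of vanishing at any point is therefore the number of mirrors through that point.

Let $P$ be an umbilic with $|P|=1$. Since $J$ is unchanged when $A$ is replaced by $A^\circ$, it vanishes at $P$ to order at least three. So $P$ lies on an axis of order at least three. Moreover $\Delta\Pi_n=3n(n-1)\Pi_n$ at $P$. But on the unit sphere $\Delta\Pi_n=0,4,10$ for $n=3,4,6$. On the threefold axes $\Pi_n$ takes the values $\pm3^{-3/2}$, $-\frac13$, $-\frac5{27}$, and on the fourfold and fivefold axes it takes the value $1$. This is a contradiction.

By Corollary~\ref{edge} the non-generic points $P\neq0$ form edges, which are rays by homogeneity. Near an edge of order $p$ with $\lambda_3$ simple, we have $\xi_3\ne0$ and $\xi_1+i\xi_2=\pm\zeta^{p/2}$. So $|J|$ is comparable to $|\im\zeta^p|$, and the edge lies on $p$ mirrors. Conversely, a rotational symmetry of order at least three forces a multiple eigenvalue on its axis.

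The map $(|\xi_1|,|\xi_2|,|\xi_3|)$ is continuous and homogeneous and vanishes only at the origin, so it is proper. In the charts $(\xi_1,\xi_2,\xi_3)$ and $(\zeta,\xi_3)$ the mirrors are given by $\xi_1\xi_2\xi_3=0$. Hence, away from the origin, the map is a local homeomorphism from a closed chamber to the closed octant. It is thus a connected covering of the simply connected space $[0,\infty)^3\setminus\{0\}$, which proves the claim.
\end{proof}

\subsection{Classification}
We now show that the examples above are the only ones with generic points.

\begin{thm}\label{class}
Up to a constant factor and an orthogonal change of coordinates, a homogeneous polynomial potential of degree $n\ge3$ is one of
\[
z^n,\qquad |P|^n\ \ (n\text{ even}),\qquad \Pi_3,\qquad\Pi_4,\qquad\Pi_6 .
\]
\end{thm}

The main part of the proof is the following lemma.

\begin{lem}\label{monodromy}
Let $u$ be a homogeneous polynomial potential of degree $n\ge3$ with a generic point. Let $W\subset O(3)$ be the group generated by the reflections that preserve $u$.

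\emph{(i)} The function $u$ is not invariant under the rotations about any axis, and $W$ is finite.

\emph{(ii)} On some open subset of $\C^3$ there is a nowhere vanishing holomorphic vector field that annihilates every $W$-invariant polynomial of degree less than $2n-2$.
\end{lem}

\begin{proof}
(i) If $u$ were a function of $\rho$ and $z$, the direction of rotation would be an eigenvector orthogonal to $P$. One of the coordinates \eqref{euler} would then vanish identically, which is absurd.

Let $G$ be the group of all $g\in O(3,\C)$ with $u\circ g=u$. Its Lie algebra is defined by real linear equations and, as we have just seen, contains no non-zero real element. So the algebraic group $G$ is finite. For $g\in G$, the element $\bar g^{-1}g=\bar g^{T}g$ of $G$ is positive Hermitian and has finite order, so it is the identity. Hence $G\subset O(3)$, and every reflection in $G$ lies in $W$.

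\smallskip
(ii) \emph{Step 1: the net.} We extend all data holomorphically near a generic point. To avoid signs we multiply $\xi_2$ by $\sqrt{-1}$, so that
\[
\partial_iP=H_ie_i,\qquad H_i^{-2}=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k),\qquad P=(n-1)\sum_i\xi_iH_ie_i .
\]
Here $\partial_i=\partial/\partial\xi_i$, and the last formula is \eqref{euler}. We work near a point at which the numbers $\tau_i:=\xi_i^2$ are non-zero and distinct. The $\tau_i$ are local coordinates there.

Let $\beta_{ij}=\partial_iH_j/H_i$ be the rotational coefficients. As for any triply orthogonal system, the matrix $N=(e_1,e_2,e_3)$ satisfies
\[
(N^{-1}dN)_{ij}=\beta_{ji}\,d\xi_i-\beta_{ij}\,d\xi_j .
\]
Since $N$ is homogeneous of degree zero, $\beta_{ji}\xi_i=\beta_{ij}\xi_j$. Thus $\beta_{ij}=\xi_i\gamma_{ij}$ with $\gamma_{ij}=\gamma_{ji}$.

Let $\Psi$ be the matrix with columns $H=(H_i)$, $\hat H=(\lambda_iH_i)$ and $H^*=(\sigma_iH_i)$. These are the Lam\'e coefficients of the Combescure related systems $P$, $\nabla u$ and $\nabla v$. So each column $K$ satisfies $\partial_jK_i=\beta_{ji}K_j$ for $j\ne i$. By \eqref{sigma},
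\[
\hat H\hat H^T-H(H^*)^T-H^*H^T=\id .
\]
Therefore $\Psi$ is invertible and $d\Psi\,\Psi^{-1}$ is skew-symmetric. Together these facts give
\[
(d\Psi\,\Psi^{-1})_{ij}=\beta_{ji}\,d\xi_j-\beta_{ij}\,d\xi_i=-\tfrac12\gamma_{ij}\,d(\tau_i-\tau_j).
\]
Hence $\Psi$, and with it each $\gamma_{ij}$, depends only on the differences of the $\tau_i$.

Define a skew-symmetric matrix by $V_{ij}=\gamma_{ij}(\tau_i-\tau_j)$. Then $\sum\xi_i\partial_i\Psi=-V\Psi$. As functions of $\xi$, the columns of $\Psi$ are homogeneous of degrees $-\mu,0,\mu$, where $\mu=\frac{n-2}{n-1}$. So $V$ has the eigenvalues $\mu,0,-\mu$, and $VH=\mu H$.

\smallskip
\emph{Step 2: analytic continuation.} Put $Y=N\diag(\xi_i)$ and $T=\diag(\tau_i)$. Using $n(n-1)u=(AP,P)$ we obtain
\begin{equation}\label{three}
Y^TY=T,\qquad P=(n-1)YH,\qquad u(P)=\frac{n-1}{n}\sum_i\tau_iH_i\hat H_i .
\end{equation}
Moreover $dY=Y\Theta$, where
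\[
\Theta_{ii}=\frac{d\tau_i}{2\tau_i},\qquad \Theta_{ij}=\gamma_{ij}\,\frac{\tau_j\,d\tau_i-\tau_i\,d\tau_j}{2\tau_i}.
\]
Let $\mathcal T$ be the connected set of all $\tau\in(\C\setminus\{0\})^3$ for which $(\tau_1-\tau_2,\tau_2-\tau_3)$ lies in a small polydisc about its initial value. By Step 1, $\Psi$ and $\Theta$ extend to $\mathcal T$ as single-valued holomorphic objects, and $\Theta$ is flat by the identity theorem. So $Y$ can be continued along every path in $\mathcal T$, and a closed path replaces $Y$ by $gY$ for a constant matrix $g$.

The identities \eqref{three} persist under continuation. The first shows that $g\in O(3,\C)$. The other two show that $u(gP)=u(P)$ for all $P$ in an open set. Thus $g\in G$.

\smallskip
\emph{Step 3: a Fuchsian system.} Along a line $s\mapsto\tau+s(1,1,1)$ the matrices $\Psi$ and $V$ are constant, and
\begin{equation}\label{fuchs}
\frac{dY}{ds}=\frac12\,Y\,(T+s\,\id)^{-1}(\id-V).
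\end{equation}
The residue at $s=-\tau_i$ has rank one and trace $\frac12$. So $Y$ is bounded there, and the local monodromy is a reflection. By Step 2 and the proof of (i), the monodromy group of \eqref{fuchs} is contained in $W$.

Put $h=2n-2$. The eigenvalues of $\frac12(\id-V)$ are $\frac1h$, $\frac12$ and $1-\frac1h$, and no two of them differ by an integer. Hence, in sectors at infinity,
\[
Y=Y_\infty\,s^{(\id-V)/2}\big(\id+O(s^{-1})\big)
\]
with $Y_\infty$ constant. Since $H$ is an eigenvector for the eigenvalue $\frac1h$, it follows that $P(s)=(n-1)YH=O(|s|^{1/h})$.

Now let $t$ be a $W$-invariant polynomial of degree less than $h$. Then $t(P(s))$ is single-valued, is bounded at the points $-\tau_i$, and is $o(|s|)$ at infinity. So it is constant. Therefore $\sum\partial/\partial\tau_i$ is the required vector field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Suppose first that $u$ has a generic point, and apply Lemma~\ref{monodromy}. If $W$ were reducible, it would preserve $\ell^2$ for a real linear form $\ell\ne0$. The vector field in (ii) would annihilate $\ell^2$, $|P|^2$ and $u$, since their degrees are less than $2n-2$. This gives $\det(\nabla\ell,P,\nabla u)=0$, contrary to (i).

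So we may assume that $W=W_m$ with $m\in\{3,4,6\}$. Since $u$ is invariant and is not a function of $|P|$, we have $n\ge m$. Since the vector field cannot annihilate all three generating invariants, we have $2m-2\ge2n-2$. Thus $n=m$, and Proposition~\ref{examples} shows that $u$ is a multiple of $\Pi_n$.

Suppose now that $u\ne0$ is quasi-umbilical. Its non-umbilic points are dense, because $n\geq3$. The double eigenvalue $\lambda$ is a rational function of $P$ and a root of the monic characteristic polynomial of $A$. So it is a polynomial, homogeneous of degree $n-2$.

By Lemma~\ref{channel}, the differentials of $\lambda$ and of $\nabla u-\lambda P$ vanish on the double eigenspace. A homogeneous map of positive degree and rank at most one has locally constant direction. Hence $\nabla u=\lambda P+\kappa\,e$ for a polynomial $\kappa$ and a constant unit vector $e$, and $d\kappa\wedge d\lambda=0$. If $\lambda=0$ we obtain $z^n$, and if $\kappa=0$ we obtain $|P|^n$.

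Otherwise homogeneity gives $\kappa^{n-2}=\mathrm{const}\cdot\lambda^{n-1}$. By unique factorization, $\lambda$ and $\kappa$ are then multiples of $\ell^{n-2}$ and $\ell^{n-1}$ for a linear form $\ell$. The equation $\operatorname{curl}\nabla u=0$ becomes $\nabla\ell\times P=\mathrm{const}\cdot\ell(P)\,\nabla\ell\times e$. This is impossible, since the left-hand side is a linear map of rank two.
\end{proof}

\begin{rem}
In the language of \cite{dubrovin}, the $\tau_i$ are canonical coordinates of a three-dimensional Frobenius manifold, the Euclidean metric is its intersection form, and $|P|^2$, $u$, $v$ are its flat coordinates (cf.\ \cite{sys}). The system \eqref{fuchs} and its reflection monodromy come from that theory, where the same three groups govern the polynomial solutions of the WDVV equations; see also \cite{dm}. The proof above does not depend on these results.
\end{rem}

\section{Umbilics}\label{umb}
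\noindent Let the origin be an umbilic of finite order of a potential $u$. After subtracting an element of $\Lambda$ we have
\[
u=u_n+O(|P|^{n+1}),\qquad n\ge3,
\]
with a non-zero homogeneous polynomial $u_n$. The terms of lowest order in \eqref{pde} show that $u_n$ is a potential. We go through the list of Theorem~\ref{class}, using that constant multiples of potentials are potentials.

\subsection{Quasi-umbilical leading terms}

\begin{lem}\label{round}
If $u_n=|P|^n$, then $u$ is quasi-umbilical near the origin.
\end{lem}

\begin{proof}
On a small punctured ball, $\lambda_3$ is simple and $e_3$ is almost radial. There $\omega_3=d\xi_3$, where $\xi_3$ tends to $0$ at the origin and has positive radial derivative. The leaves near the origin are therefore spheres, on which the holomorphic differential $q$ must vanish.
\end{proof}

\begin{lem}\label{flat}
If $u_n=z^n/(n(n-1))$, then $u$ is quasi-umbilical on the double cone $\{\rho<|z|<\delta\}$ for some $\delta>0$.
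\end{lem}

\begin{proof}
\emph{Step 1: approximation by envelopes.} Let $E(t,P)$ be a polynomial with $E(t,\cdot)\in\Lambda$ for all $t$ and
\[
\partial_tE=t^{n-2}(z-t+R),\qquad R=O(t^2+|P|^2).
\]
Let $t(P)=z+O(|P|^2)$ be the analytic solution of $z-t+R=0$, and put $U(P)=E(t(P),P)$. Then $\nabla U=(\nabla_PE)(t(P),P)$, and hence $D^2U=\lambda(t)\,\id+b\,dt\otimes dt$. By Lemma~\ref{channel}, $U$ is a quasi-umbilical potential.

We claim that for every $m>n$ we can choose $E$ so that $u-U=O(|P|^m)$. For $m=n+1$ take $E=zt^{n-1}/(n-1)-t^n/n$. Assume the claim for $m$, and let $w$ be the Taylor term of degree $m$ of $u-U$. The term $\dot S$ of degree $n+m-4$ in $S(D^2u)-S(D^2U)$ satisfies \eqref{pde}, and
\[
\dot S_{11}=\tfrac12z^{n-2}(w_{xx}-w_{yy}),\qquad \dot S_{12}=z^{n-2}w_{xy},\qquad \dot S_{13}=\dot S_{23}=0 .
\]
So $\dot S_{11}$ and $\dot S_{12}$ are independent of $z$. They are divisible by $z$, and hence they vanish. Therefore
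\[
w=az^m+(b_1x+b_2y)z^{m-1}+c\rho^2z^{m-2}
\]
with constant coefficients. We add to $E$ the polynomial
\[
E_1=at^m+(b_1x+b_2y)t^{m-1}+c\big(\rho^2+(z-t)^2\big)t^{m-2}.
\]
This is admissible, since $\partial_tE_1/t^{n-2}$ is a homogeneous polynomial of degree $m-n+1\ge2$. The function $t(P)$ changes by $O(|P|^{m-n+1})$. Now $\partial_tE$ vanishes at the old value of $t$, and $\partial_t^2E=O(|P|^{n-2})$ between the two values. So $U$ changes by
\[
E_1(t(P),P)+O(|P|^{2m-n})=w+O(|P|^{m+1}),
\]
which proves the claim for $m+1$.

\smallskip
\emph{Step 2: vanishing of $q$.} It suffices to treat $z>0$, since we may replace $u$ by $(-1)^nu(x,y,-z)$. On the cone $\rho<2z$ near the origin, the matrix $z^{2-n}A$ equals $dz\otimes dz+O(z)$ and has bounded first derivatives. So $\lambda_3$ is simple there, and
\[
e_3=\partial_z+O(z),\qquad De_3=O(1),\qquad \omega_3=z^{n-2}\big(dz+O(z)\big).
\]
The leaves cut the cone in almost horizontal discs. By Step 1, the difference $\lambda_2-\lambda_1$, and hence $|q|$, is $O(z^m)$ for every $m$.

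Fix a leaf $\Sigma$ close to the origin. Let $D_\varepsilon$ be the part in $\rho\le z$ of the leaf through $(0,0,\varepsilon)$. The integral curves of $e_3$ carry $D_\varepsilon$ injectively into the compact disc $\Sigma'=\Sigma\cap\{\rho\le z\}$. By Proposition~\ref{hopf} this map preserves $q$. Since $De_3$ is bounded, Gronwall's inequality bounds its differential and the inverse of its differential independently of $\varepsilon$.

Thus, for every $m$, we have $|q|\le C_m\varepsilon^m$ on a subset of $\Sigma'$ of area at least $c\varepsilon^2$. But if the holomorphic differential $q$ is not zero on $\Sigma$, the area of $\Sigma'\cap\{|q|\le s\}$ is $O(s^{\kappa})$ for some $\kappa>0$. Hence $q=0$ on $\Sigma$, and therefore on every $D_\varepsilon$ below $\Sigma$.
\end{proof}

\subsection{Platonic leading terms}
In the remaining cases the terms of higher order do not change the structure of the net.

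\begin{prop}\label{normal}
If $u_n=\Pi_n$, there is a homeomorphism $\Phi(P)=P+o(|P|)$ between neighbourhoods of the origin with the following properties. It is a diffeomorphism away from the origin, it takes the non-generic set of $u$ onto that of $\Pi_n$, and it pulls the forms $\pm\omega_i$ of $\Pi_n$ back to those of $u$.
\end{prop}

\begin{proof}
The rescaled potentials $\varepsilon^{-n}u(\varepsilon P)$ converge to $\Pi_n$ with all derivatives on compact sets. By Proposition~\ref{model} the origin is therefore an isolated umbilic of $u$, and the non-generic points of $u$ lie at distance $o(|P|)$ from the edges of $\Pi_n$. All cones below are cut off close to the origin.

Let $K$ be a thin circular cone about an edge of $\Pi_n$ of order $p$, say with $\lambda_3$ simple. Proposition~\ref{hopf} applies to $u$ on $K$, and the leaves meet $K$ in discs. Consider the disc at distance $r$ from the origin. After rescaling, this disc, its complex structure and $q$ converge to those of $\Pi_n$ as $r\to0$. By the argument principle, $q$ has $p-2$ zeros on the disc, counted with multiplicity.

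We show that these zeros coincide. By invariance under the flow of $Z$, the number of distinct zeros is the same on all discs. Suppose that it is at least two. Let $l(r)>0$ be the least length, in the flat metric $|q|$, of a path in the disc that joins two distinct zeros. Then $l(r)=o(r^{n-1})$, whereas the boundary of the disc has distance at least $cr^{n-1}$ from the zeros. So shortest paths stay away from the boundary, and the flow carries them to the neighbouring discs. Hence $l$ is constant, which contradicts $l(r)\to0$. Thus $K$ contains exactly one edge of $u$, and its order is $p$.

On $K$ let $\xi_3$ be the primitive of $\omega_3$ that tends to $0$ at the origin. Let $\xi_1+i\xi_2$ be the primitive of $\sqrt q$ that vanishes on the edge. The function $(\xi_1+i\xi_2)^2$ is single-valued. On each disc it has a zero of order $p$ at the edge and, by comparison with $\Pi_n$, no other zero. So it has a smooth $p$-th root $\zeta$, and $\chi=(\zeta,\xi_3)$ is a local diffeomorphism on $K$. On a thin cone about a generic ray of $\Pi_n$ we put instead $\chi=(\xi_1,\xi_2,\xi_3)$, using the primitives that tend to $0$ at the origin.

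In both cases, for a suitable choice of signs and roots, the rescalings of $\chi$ converge to the corresponding map $\chi^0$ of $\Pi_n$. The latter is a weighted homogeneous local diffeomorphism without zeros, and so is injective on thin cones. On a slightly thinner cone, $\Phi=(\chi^0)^{-1}\circ\chi$ is therefore a local diffeomorphism with $\Phi(P)=P+o(|P|)$.

Finitely many of these cones cover a punctured ball, and we may take those about different edges to be disjoint. The definitions of $\Phi$ agree on the overlaps. Indeed, primitives that tend to $0$ at the origin are unique, and $\Phi(P)$ is the only point near $P$ at which the Guichard coordinates of $\Pi_n$ take the values $\xi_i(P)$. Finally, a local diffeomorphism of a punctured ball with $\Phi(P)=P+o(|P|)$ has local degree one. So it extends to a homeomorphism near the origin.
\end{proof}

\subsection{The local types of a conformally flat hypersurface}

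\begin{thm}\label{main}
Let $M$ be a connected conformally flat hypersurface in a conformally flat 4-manifold, with at least one generic point. Assume that $M$ is real analytic or, more generally, that all its umbilics have finite order. Then every point of $M$ is of one of the following types:
\begin{itemize}
\item[\emph{(i)}] a generic point;
\item[\emph{(ii)}] a point on an edge of some order $p\ge3$;
\item[\emph{(iii)}] an isolated umbilic, near which $M$ is conformally equivalent to the graph in $\R^4$ of a function $\Pi_n+O(|P|^{n+1})$, where $n\in\{3,4,6\}$ and $\Pi_n$ is given by \eqref{platonic}.
\end{itemize}
The Guichard coordinates identify a neighbourhood of the point, with its canonical metric, with a neighbourhood of the vertex of $X_W$, where $W$ is as follows.
\begin{center}\upshape
\begin{tabular}{lll}
point & $W$ & non-generic points nearby\\ \hline
generic & $A_1\times I_2(2)$ & none\\
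on an edge of order $p$ & $A_1\times I_2(p)$ & the edge\\
umbilic, $n=3$ & $A_3$ & $8$ edges of order $3$\\
umbilic, $n=4$ & $B_3$ & $8$ edges of order $3$ and $6$ of order $4$\\
umbilic, $n=6$ & $H_3$ & $20$ edges of order $3$ and $12$ of order $5$
\end{tabular}
\end{center}
All these types occur on real analytic hypersurfaces. Each of the three umbilics occurs as the only umbilic of a conformal immersion $\R^3\to S^4$.
\end{thm}

\begin{proof}
We use Proposition~\ref{lift} in conformal charts. Let $Q$ be the interior of the non-generic set, and suppose that $Q\ne\emptyset$. Its closure $\bar Q$ contains no generic point, so $\bar Q\neq M$. As $M$ is connected, some conformal chart contains an open round ball $B$ that is disjoint from $\bar Q$ and has a boundary point $P_0\in\bar Q$.

The point $P_0$ does not lie in $Q$, and generic points are dense in no neighbourhood of it. By Corollary~\ref{edge} it is therefore an umbilic. Its leading term is neither $|P|^n$ nor $\Pi_n$, by Lemma~\ref{round} and Proposition~\ref{normal}. So by Theorem~\ref{class} and Lemma~\ref{flat}, the set $Q$ contains an open double cone with vertex $P_0$. Every such cone meets $B$, which is a contradiction.

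Thus $Q=\emptyset$. By Corollary~\ref{edge}, every partially umbilic point lies on an edge, and the canonical metric near it is as stated. By Theorem~\ref{class} and Lemmas~\ref{round} and~\ref{flat}, the leading term at every umbilic is a multiple of some $\Pi_n$. Propositions~\ref{model} and~\ref{normal} now give the last three rows of the table, the edges being counted by the half-axes of $W_n$ of order at least three.

At an umbilic, choose a conformal chart of the ambient space in which the osculating hypersphere is $\R^3\subset\R^4$. Then $M$ is the graph of a function that vanishes to order at least three. The trace-free second fundamental form begins with the trace-free Hessian of the leading term of this function. Since a conformal chart of $M$ can be chosen to agree with the graph coordinates to first order, that leading term is a multiple of $\Pi_n$. A similarity of $\R^4$ makes the factor equal to $1$.

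The existence statements follow from Example~\ref{exedge} and Propositions~\ref{lift}, \ref{examples} and~\ref{model}.
\end{proof}

In particular, the conclusion of the Cartan--Schouten theorem can be forced by the behaviour of the hypersurface at a single point.

\begin{cor}
Let $M$ be a connected conformally flat hypersurface whose umbilics have finite order. Then $M$ is quasi-umbilical everywhere as soon as one of the following holds:
\begin{itemize}
\item[\emph{(i)}] the non-generic set has Hausdorff dimension greater than one;
\item[\emph{(ii)}] some umbilic is not isolated;
\item[\emph{(iii)}] at some umbilic the trace-free second fundamental form vanishes to an order other than $1$, $2$ or $4$.
\end{itemize}
\end{cor}

\begin{rem}
On a general hypersurface an umbilic can be removed by a small perturbation. Among conformally flat hypersurfaces the tetrahedral umbilic cannot. If a potential $u$ is $C^3$-close to $xyz$ on the unit ball, then $(u_{yz},u_{xz},u_{xy})$ has a zero. There $A$ is diagonal, and the equations $\partial_xS_{23}=\partial_yS_{13}=\partial_zS_{12}$ become $A_{11}u_{xyz}=A_{22}u_{xyz}=A_{33}u_{xyz}$. Since $u_{xyz}\neq0$, this point is an umbilic.
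\end{rem}

\section{Closed hypersurfaces}\label{closed}
\noindent The theorem of Lai and Zhu \cite{lz} fails in general conformally flat ambient spaces. For example, the cone over the Clifford torus, taken modulo a homothety, is a generic conformally flat 3-torus in $S^3\times S^1$. Theorem~\ref{main} shows that such examples are topologically special.

\begin{cor}
Let $M$ be a closed connected conformally flat hypersurface in a conformally flat 4-manifold, and assume that its umbilics have finite order. Then either $M$ is quasi-umbilical, or its canonical metric is locally $\mathrm{CAT}(0)$. In the second case $M$ is aspherical and $\pi_1(M)$ contains $\mathbb Z^2$.
\end{cor}

\begin{proof}
Suppose that $M$ has a generic point. By Theorem~\ref{main}, $g_0$ defines a length metric on $M$ that is locally modelled on the spaces $X_W$. The link of the vertex of $X_W$ consists of spherical triangles with all sides $\pi/2$. It is the suspension of a $2p$-gon or a barycentric subdivision, and hence a flag complex. By Gromov's criterion \cite[II.5]{bh}, $X_W$ is $\mathrm{CAT}(0)$. So the universal cover of $M$ is $\mathrm{CAT}(0)$ by \cite[II.4]{bh}, and $M$ is aspherical.

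Cover $M$ by finitely many model neighbourhoods $\{|\xi_i|<\delta\}$. In each of them the non-generic points lie in the set $\xi_2=0$, whose generic part has finitely many components. So all but finitely many leaves of the foliation $\omega_2=0$ avoid these sets. Any such leaf meets the model neighbourhoods in entire squares $|\xi_1|,|\xi_3|<\delta$. It is therefore complete, flat and totally geodesic, and it lifts to an isometrically embedded Euclidean plane in the universal cover \cite[II.4]{bh}.

Hence $\pi_1(M)$ is not word hyperbolic. By the hyperbolization theorem (see \cite[Chap.\,1]{afw}), a closed orientable aspherical 3-manifold whose fundamental group contains no $\mathbb Z^2$ is hyperbolic. Applying this to $M$ or to its orientable double cover completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{afw} M.~Aschenbrenner, S.~Friedl and H.~Wilton. \emph{3-manifold groups}. European Mathematical Society, 2015.
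\bibitem{bh} M.~R. Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.
\bibitem{bc} F.~E. Burstall and D.~M.~J. Calderbank. Conformal submanifold geometry I--III. arXiv:1006.5700.
\bibitem{bhs} F.~E. Burstall, U.~Hertrich-Jeromin and Y.~Suyama. Curvilinear coordinates on generic conformally flat hypersurfaces and constant curvature 2-metrics. arXiv:1602.08180.
\bibitem{cdm} M.~do Carmo, M.~Dajczer and F.~Mercuri. Compact conformally flat hypersurfaces. \emph{Trans. Amer. Math. Soc.} 288 (1985), 189--203.
\bibitem{cartan} \'E.~Cartan. La d\'eformation des hypersurfaces dans l'espace conforme r\'eel \`a $n\ge5$ dimensions. \emph{Bull. Soc. Math. France} 45 (1917), 57--121.
\bibitem{dt} N.~Donaldson and C.-L. Terng. Conformally flat submanifolds in spheres and integrable systems. arXiv:0803.2754.
\bibitem{dubrovin} B.~Dubrovin. Geometry of 2D topological field theories. In \emph{Integrable systems and quantum groups}, Lecture Notes in Math. 1620, 120--348. Springer, 1996.
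\bibitem{dm} B.~Dubrovin and M.~Mazzocco. Monodromy of certain Painlev\'e-VI transcendents and reflection groups. \emph{Invent. Math.} 141 (2000), 55--147.
\bibitem{hj94} U.~Hertrich-Jeromin. On conformally flat hypersurfaces and Guichard's nets. \emph{Beitr. Algebra Geom.} 35 (1994), 315--331.
\bibitem{hjbook} U.~Hertrich-Jeromin. \emph{Introduction to M\"obius differential geometry}. Cambridge University Press, 2003.
\bibitem{hs07} U.~Hertrich-Jeromin and Y.~Suyama. Conformally flat hypersurfaces with cyclic Guichard net. \emph{Internat. J. Math.} 18 (2007), 301--329.
\bibitem{hs13} U.~Hertrich-Jeromin and Y.~Suyama. Conformally flat hypersurfaces with Bianchi-type Guichard net. \emph{Osaka J. Math.} 50 (2013), 1--30.
\bibitem{hsuy} U.~Hertrich-Jeromin, Y.~Suyama, M.~Umehara and K.~Yamada. A duality for conformally flat hypersurfaces. \emph{Beitr. Algebra Geom.} 56 (2015), 655--676.
\bibitem{hopf} H.~Hopf. \emph{Differential geometry in the large}. Lecture Notes in Math. 1000. Springer, 1983.
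\bibitem{humphreys} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.
\bibitem{lz} M.~Lai and Y.~Zhu. Compact conformally flat hypersurfaces in $\R^4$. arXiv:2612.45993.
\bibitem{pinkall} U.~Pinkall. Compact conformally flat hypersurfaces. In \emph{Conformal geometry}, 217--236. Vieweg, 1988.
\bibitem{sys} K.~Saito, T.~Yano and J.~Sekiguchi. On a certain generator system of the ring of invariants of a finite reflection group. \emph{Comm. Algebra} 8 (1980), 373--408.
\bibitem{suyama} Y.~Suyama. Dual pairs of generic conformally flat hypersurfaces. arXiv:2503.19417.
\bibitem{sze} G.~Szewieczek. A duality for Guichard nets. arXiv:1904.10930.
\end{thebibliography}

\end{document}
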